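\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A short proof of an upper bound on Erd\H{o}s-Rogers functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Erd\H{o}s-Rogers function $f_s(n)$ is the largest order of a $K_s$-free induced subgraph that is guaranteed to exist in a $K_{s+1}$-free graph on $n$ vertices. Mubayi and Verstraete proved that for fixed $s \geq 3$,
\[ f_s(n) = O(\sqrt{n}\,\log n). \]
We give a short proof of this theorem whose only tool is a tail bound for binomial random variables. The implicit constant is polynomial in $s$.
\end{abstract}

\section{Introduction}

Given $s \geq 2$, let $f_s(n)$ be the minimum, over all $K_{s+1}$-free graphs on $n$ vertices, of the largest size of a vertex set spanning no $K_s$. This is the {\em Erd\H{o}s-Rogers function}~\cite{ER}. The case $s = 2$ is the problem of estimating the Ramsey numbers $r(3,t)$, and $f_2(n) = \Theta(\sqrt{n\log n})$ by~\cite{AKS,K}. For $s \geq 3$, Dudek and R\"odl~\cite{DR} obtained $f_s(n) = O(n^{2/3})$ by placing random complete $s$-partite graphs on the lines of a finite geometry. Wolfovitz~\cite{W} for $s = 3$, and Dudek, Retter and R\"odl~\cite{DRR} in general, lowered the bound to $\sqrt{n}$ times a power of $\log n$. Mubayi and Verstraete~\cite{MV} reduced that power to one, using Hermitian unitals, Janson's inequality and the local lemma. The purpose of this note is to give a simple proof of their theorem.

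\begin{theorem}\label{thm:main}
If $s \geq 3$ is fixed, then
\[ f_s(n) \; = \; O(\sqrt{n}\,\log n). \]
\end{theorem}

More precisely, we prove that for all $s \geq 2$ and all $n \geq 2$,
\begin{equation}\label{explicit}
f_s(n) \; \leq \; 48\,\lceil s\log 4s\rceil^3 \sqrt{n}\,\lceil \log_2 n\rceil,
\end{equation}
which also implies the explicit bound $2^{100s}\sqrt{n}\log n$ of~\cite{MV}.

The closest earlier work is that of Morris, Sahasrabudhe and Verstraete~\cite{MSV}, who proved by a longer argument the sharp result $f_s(n) = \Theta(\sqrt{n\log n})$. They start, as Gowers and Janzer~\cite{GJ} did, from complete $s$-partite graphs on random vertex sets, and they remark that these can already replace the geometry in~\cite{MV}. We share this starting point and the following plan with~\cite{MSV}: confine each triangle to one of the random sets, expose the sets one at a time, and show that every large vertex set has few pairs at distance at most two.

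There are two simplifications. The main one concerns the pairs at distance two. In~\cite{MSV}, where the parameters are more demanding, they are counted with the help of five auxiliary lemmas on the random sets (collected in~\cite[Lemma 3.7]{DL}). We pass to a random subset of logarithmic size, in which such pairs tend to have different common neighbors. It is then enough to count vertices rather than pairs, and this count is binomial. The other simplification is that no edge is ever deleted. A single greedy rule, in the spirit of Erd\H{o}s's construction of triangle-free graphs~\cite{E}, replaces the deletion steps of~\cite{MSV} and the averaging over orderings used to analyze them.

\medskip

{\bf Notation.} All graphs have the same vertex set $V$ of size $n$, and $H[X]$ is the subgraph that a graph $H$ induces on $X \subseteq V$. A {\em $k$-set} is a $k$-element subset of $V$, and a {\em pair} is a $2$-set. Logarithms are natural unless a base is shown.

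\section{Tools from probability}

We use one standard estimate, and include its proof.

\begin{proposition}\label{chernoff} {\bf (Chernoff Bound)}
If $z > 0$ and $Z$ is binomial with mean at most $z/6$, then $\Pr(Z \geq z) \leq 2^{-z}$.
\end{proposition}

\begin{proof}
Suppose there are $N$ trials with success probability $\rho$, and put $r = \lceil z\rceil$. Then
$\Pr(Z \geq z) \leq \binom{N}{r}\rho^r \leq (eN\rho/r)^r \leq (e/6)^r \leq 2^{-z}$.
\end{proof}

\section{Random sampling}

Let $s, n \geq 2$, and set
\[ a = \lceil s\log 4s\rceil, \qquad \ell = \lceil \log_2 n\rceil, \qquad k = \lceil 48a^3\ell\sqrt{n}\,\rceil, \qquad m = k\ell, \qquad p = \frac{a}{k}. \]
To prove (\ref{explicit}) it suffices to show $f_s(n) < k$. This is trivial if $k > n$, so we assume $k \leq n$, and in particular $\sqrt{n} \geq 48$.

We build a $K_{s+1}$-free graph $H$ in $m$ rounds. As long as a given $k$-set has few {\em conflicts}, in a sense defined below, each round puts a $K_s$ in it with probability at least $1/2$. Since there are far fewer than $2^m$ sets of size $k$, a union bound will finish the proof.

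\subsection{Randomly sampling blocks}

In round $i = 1,2,\dots,m$, every vertex is put in a {\em block} $B_i$ with probability $p$, and every vertex of $B_i$ receives a uniformly random color from $\{1,2,\dots,s\}$ for that round. All choices are independent. Let $G_i$ be the graph in which two distinct vertices are adjacent if one of $B_1,\dots,B_i$ contains both, so that $G_0$ has no edges. Write $N_i(v)$ for the neighborhood of $v$ in $G_i$, and let $G = G_m$.

The graph $H$ starts with no edges. In round $i$ we add to it every pair $\{u,v\} \subseteq B_i$ whose vertices have different colors and for which
\begin{equation}\tag{A}\label{rule}
\mbox{\sl the sets $B_i$, $N_{i-1}(u)$ and $N_{i-1}(v)$ are pairwise disjoint.}
\end{equation}
A pair added before round $i$ is an edge of $G_{i-1}$, so by (\ref{rule}) no pair is added twice.

\begin{lemma}\label{free}
The graph $H$ is always $K_{s+1}$-free.
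\end{lemma}

\begin{proof}
Consider a triangle $uvw$ of $H$, and let $i$ be the last round in which one of its edges, say $uv$, is added. Suppose another of its edges, say $uw$, was added earlier. Then $w \in N_{i-1}(u)$, so (\ref{rule}) gives $w \notin N_{i-1}(v)$ and $w \notin B_i$. Hence $vw$ is added neither before round $i$ nor in round $i$, a contradiction.

Thus the edges of any triangle, and therefore the edges of any clique, are all added in one round. The vertices of the clique have distinct colors in that round, so there are at most $s$ of them.
\end{proof}

We need two properties of $G$. For $T \subseteq V$, let $W(T)$ be the set of vertices outside $T$ that are adjacent in $G$ to both vertices of some non-adjacent pair in $T$.

\begin{lemma}\label{sampleG}
Let $t = 32a^2\ell$. With probability greater than $1/2$, both of the following hold.
\begin{center}
\begin{tabular}{ll}
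{\rm (i)} & Every vertex has degree at most $\sqrt{n}$ in $G$. \\[2pt]
{\rm (ii)} & Every $t$-set $T$ satisfies $|W(T)| \leq \frac{1}{8a^2}\binom{t}{2}$.
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The {\em lists} $L(v) = \{i : v \in B_i\}$ are independent over $v \in V$, and two vertices are adjacent in $G$ exactly when their lists meet. Call a list {\em short} if its size is at most $6a\ell$. The expected size is $mp = a\ell$, so by Proposition~\ref{chernoff} all lists are short except with probability at most $n2^{-6a\ell} \leq n^{-5}$. Also, the random list $L(w)$ meets a fixed short list with probability at most
\begin{equation}\label{meet}
6a\ell p \; \leq \; \frac{1}{8a\sqrt{n}}.
\end{equation}

For (i), condition on a short list $L(v)$. By (\ref{meet}), the degree of $v$ is then binomial with mean at most $\sqrt{n}/6$, so it exceeds $\sqrt{n}$ with probability at most $2^{-\sqrt{n}}$.

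For (ii), let
\[ z \; = \; \frac{1}{8a^2}\binom{t}{2} \; = \; 2\ell(t-1) \; \geq \; \ell t. \]
Fix a $t$-set $T$, and condition on any choice of short lists for its vertices. If $u,v \in T$ are non-adjacent, then their lists are disjoint, so for $w \notin T$ the events that $L(w)$ meets $L(u)$ and that $L(w)$ meets $L(v)$ are independent. By (\ref{meet}),
\[ \Pr(w \in W(T)) \; \leq \; \binom{t}{2}\frac{1}{64a^2n} \; = \; \frac{z}{8n}. \]
The lists outside $T$ are independent and identically distributed, so $|W(T)|$ is binomial with mean at most $z/8$. It therefore exceeds $z$ with probability at most $2^{-z} \leq n^{-t}$.

Altogether, (i) or (ii) fails with probability at most $n^{-5} + n2^{-\sqrt{n}} + \binom{n}{t}n^{-t}$. This is less than $1/2$, since $\sqrt{n} \geq 48$ and the last term is at most $1/t!$.
\end{proof}

\subsection{Randomly sampling subsets}

A {\em conflict} of a set $X \subseteq V$ in a graph is either an edge with at least one end in $X$, or a pair in $X$ with a common neighbor. Adding edges preserves conflicts, so every conflict of $X$ in $G_i$ is also one in $G$.

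\begin{lemma}\label{conflicts}
If $G$ satisfies {\rm (i)} and {\rm (ii)}, then every $k$-set $X$ has at most $k^2/(4a^2)$ conflicts in $G$.
\end{lemma}

\begin{proof}
By (i), at most $k\sqrt{n} \leq k^2/(8a^2)$ edges meet $X$. The remaining conflicts are the non-adjacent pairs in $X$ with a common neighbor. Let $M$ be their number. We show that $M \leq k^2/(8a^2)$ as well.

For each of these pairs $\{u,v\}$, fix a common neighbor $w$, and let $N[w]$ consist of $w$ and its neighbors. Note that $t\sqrt{n} \leq k/2$. Keeping $G$ fixed, choose a $t$-set $T \subseteq X$ uniformly at random, and call $\{u,v\}$ {\em private} if
\[ T \cap N[w] = \{u,v\}. \]
In that case $w \in W(T)$, and $w$ determines the pair. So there are at most $|W(T)|$ private pairs.

The pair $\{u,v\}$ lies in $T$ with probability $\binom{t}{2}/\binom{k}{2}$. Given this, each of the at most $\sqrt{n}$ other vertices of $N[w]$ lies in $T$ with probability at most $(t-2)/(k-2) \leq t/k$, so the pair is private with probability at least $1 - t\sqrt{n}/k \geq 1/2$. Taking expectations and applying (ii),
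\[ \frac{M}{2}\cdot\frac{\binom{t}{2}}{\binom{k}{2}} \; \leq \; \mathbb{E}\,|W(T)| \; \leq \; \frac{1}{8a^2}\binom{t}{2}. \]
Hence $M \leq \binom{k}{2}/(4a^2) \leq k^2/(8a^2)$.
\end{proof}

\subsection{The event $A_X$}

For a $k$-set $X$, let $A_X$ be the event that $X$ has at most $k^2/(4a^2)$ conflicts in $G$ and yet $H[X]$ is $K_s$-free.

\begin{lemma}\label{mainlemma}
Every $k$-set $X$ satisfies $\Pr(A_X) \leq 2^{-m}$.
\end{lemma}

\begin{proof}
Say that round $i$ {\em succeeds} if all $s$ colors appear on $B_i \cap X$, and no conflict of $X$ in $G_{i-1}$ is contained in $B_i$. The second condition implies (\ref{rule}) for every pair $\{u,v\} \subseteq B_i \cap X$. So after a successful round, any $s$ vertices of $B_i \cap X$ with distinct colors form a $K_s$ in $H[X]$.

Let $E_i$ be the event that $X$ has at most $k^2/(4a^2)$ conflicts in $G_{i-1}$ and round $i$ does not succeed. Then $A_X \subseteq E_1 \cap \dots \cap E_m$. Condition on any outcome of the first $i-1$ rounds; this determines $G_{i-1}$ and which of $E_1,\dots,E_{i-1}$ occur. If $X$ has more than $k^2/(4a^2)$ conflicts in $G_{i-1}$, then $E_i$ cannot occur. Otherwise, a union bound over the colors and the conflicts shows that $E_i$ has probability at most
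\[ s\Bigl(1 - \frac{p}{s}\Bigr)^k + \frac{k^2}{4a^2}\cdot p^2 \; \leq \; se^{-a/s} + \frac14 \; \leq \; \frac12. \]
Multiplying over the $m$ rounds gives $\Pr(A_X) \leq 2^{-m}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Lemma~\ref{mainlemma}, the probability that $A_X$ occurs for some $k$-set $X$ is at most
\[ \binom{n}{k}2^{-k\ell} \; \leq \; \binom{n}{k}n^{-k} \; \leq \; \frac{1}{k!} \; \leq \; \frac12. \]
By Lemma~\ref{sampleG}, there is therefore an outcome in which $G$ satisfies (i) and (ii) and no $A_X$ occurs. In this outcome every $k$-set has at most $k^2/(4a^2)$ conflicts in $G$, by Lemma~\ref{conflicts}, and so every $k$-set spans a $K_s$ in $H$. As $H$ is $K_{s+1}$-free by Lemma~\ref{free}, we obtain $f_s(n) < k$. This gives (\ref{explicit}), and with it Theorem~\ref{thm:main}. \qed

\section*{Concluding remarks}

$\bullet$ The proof does not reach the sharp order $\sqrt{n\log n}$ of~\cite{MSV}. The union bound in Lemma~\ref{sampleG} uses $t = \Omega(\log n)$, and the sampling in Lemma~\ref{conflicts} then needs $k$ to exceed the maximum degree of $G$ by a factor of order $\log n$. In~\cite{MSV} the degrees have the same order as $k$, and two random blow-ups are overlaid, following Hefty, Horn, King and Pfender~\cite{HHKP}.

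\bigskip

\noindent $\bullet$ Let $r \geq 3$, and let $F$ be a $K_r$-free graph on $\{1,2,\dots,s\}$. Suppose we add a pair satisfying (\ref{rule}) only when its two colors are adjacent in $F$. The same proof then gives a $K_r$-free graph on $n$ vertices in which every $k$-set contains a copy of $F$. For fixed $F$, a bound of order $\sqrt{n\log n}$ for this problem is also proved in~\cite{MSV}.

\end{document}
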